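# Optimality of fiducial confidence intervals for discrete distributions under monotone stopping rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for a binomial proportion or a Poisson rate that remain exact under every monotone stopping rule, a class that contains fixed-size, inverse and curtailed sampling. The Clopper–Pearson and Garwood intervals have this property, and the common shorter intervals do not. We prove that the Clopper–Pearson interval is, to second order and on average over neighbouring sample sizes, the shortest of all non-randomized confidence sets that have it. Equal tails, nestedness and connectedness are not assumed. We also determine how much length can be saved when at most $k$ observations are optional: one optional observation removes half of the saving available for fixed samples. In the Poisson model the Garwood interval is shown to be admissible, and the unique shortest interval on the logarithmic scale is found. Finally, we construct exact intervals for smooth functions of several proportions under monotone stopping.

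## 1. Introduction

The choice of an exact confidence interval for the parameter of a discrete distribution has been debated since the 1950s. An interval is called exact if its coverage is at least $1-\alpha$ for all values of the parameter $\theta$. Discreteness forces the coverage above this level, and the debate concerns how much of the surplus can be turned into shorter intervals.

Let $S_n$ be the number of successes in $n$ Bernoulli trials. For an outcome $y=(s,f)$ with $s$ successes and $f$ failures, put
$$F^+_\theta(y)=P_\theta(S_{s+f}\ge s),\qquad F^-_\theta(y)=P_\theta(S_{s+f}\le s).$$
The fiducial interval of Clopper and Pearson [8] is
$$\{\theta: F^+_\theta(y)>\alpha/2 \text{ and } F^-_\theta(y)>\alpha/2\}.\tag{1}$$
Its Poisson counterpart is the Garwood interval [14].

Brown et al. [6] and many others regard (1) as too long. Its expected length exceeds that of the standard approximate intervals by about $1/n$ [22]. Shorter exact intervals have been given by Sterne [20], Crow [9], Blyth and Still [4], Casella [7], Blaker [3] and Schilling and Doi [19]. All of them allow the error probability left unused in one tail to be spent in the other.

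Vos and Hudson [24] and Thulin and Zwanzig [23] showed that intervals of this kind behave irregularly; see also Fay and Hunsberger [13]. They are not strictly nested, their $p$-values are discontinuous, and they can widen when more data are collected. Thulin and Zwanzig concluded that fiducial intervals are optimal for practical purposes. Their optimality theorem, which builds on Bolshev [5], is however a comparison among equal-tailed intervals. That class excludes the shorter competitors by definition. It is therefore natural to ask for a statistical requirement under which fiducial intervals are optimal against all competitors.

The main goal of this paper is to show that coverage itself is such a requirement, as soon as the sample size may depend on the data in a mild way. As an example, suppose that a Poisson process with rate $\theta$ is observed until its first event or until time $T$, whichever comes first. The 95% Blaker interval for a Poisson mean has lower bound $-\log 0.95$ when the count is 1, and upper bound $3.55$ when the count is 0. If $\theta T=3.56$, the resulting interval for the rate has coverage at most $0.95-e^{-3.56}\approx0.922$. The Garwood interval keeps its 95% coverage.

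This design is monotone: any counts that are enough for stopping are still enough when they are increased. We ask how short a confidence set can be if it is exact under all monotone designs. Let $z=\Phi^{-1}(1-\alpha/2)$, and write the expected length at sample size $n$, averaged over $\theta\in(0,1)$, as
$$\frac{\pi z\sqrt n/4+E_n}{n+1}.$$
We call $E_n$ the excess. Its least possible long-run average turns out to be as follows, for every $\alpha\in(0,1)$.

| Requirement | Least excess |
|---|---|
| Exact for fixed sample sizes | $1/2$ |
| The same, and consistent as more data are collected | $3/4$ |
| Exact with one optional observation | $3/4$ |
| Exact under monotone rules with two optional observations | $179/216$ |
| Exact under all monotone rules | $1$, attained by (1) |

That fiducial bounds remain valid under particular designs, such as inverse sampling and truncated life tests, is classical; see Epstein [10] and Fairbanks et al. [12]. The description of sampling plans by lattice paths and the ordering of their boundary points go back to Girshick et al. [15] and Armitage [1]. Our main contribution is the converse, namely lower bounds on the length of every procedure that is valid under such designs.

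In Section 2 we describe the setting and compute the largest error rate of an interval over all monotone rules. Section 3 contains the optimality results for the binomial model, and Section 4 those for the Poisson model. Several samples are considered in Section 5, and Section 6 concludes. The longer proofs are given in two appendices.

## 2. Exactness under monotone stopping rules

### 2.1. Setting

Throughout, $\alpha\in(0,1)$ is fixed. Let $Y_n=(S_n,n-S_n)$, and write $|y|=s+f$ for $y=(s,f)$. A *procedure* assigns a Borel set $C(y)\subseteq(0,1)$ to every outcome $y$. It is thus non-randomized, and it depends on the data only through the likelihood function.

**Definition 1.** A stopping rule is *monotone* if $\tau=\min\{n\ge0:Y_n\in D\}$, where $D$ is a non-empty set such that $(s,f)\in D$ implies $(s+1,f)\in D$ and $(s,f+1)\in D$. We write $\mathcal D_k$ for the class of monotone rules that satisfy $n\le\tau\le n+k$ for some $n$.

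**Definition 2.** A procedure is *exact under $\tau$* if $P_\theta(\theta\notin C(Y_\tau))\le\alpha$ for all $\theta$. It is *design-free* if it is exact under every monotone rule.

A design-free procedure obeys the stopping rule principle [2] within the monotone class and still has guaranteed coverage. Some restriction on the rules is necessary. By the law of the iterated logarithm, exactness under all stopping rules is incompatible with intervals that extend only $O(n^{-1/2})$ from the estimate [18].

### 2.2. Examples of monotone stopping rules

The following designs are monotone.

- *Fixed-size sampling* stops when $s+f\ge n$. These rules form $\mathcal D_0$.
- *Inverse sampling* stops when $s\ge r$, which gives the negative binomial model.
- *Curtailed sampling* stops when $s\ge r$ or $f\ge r'$.
- *Sampling with a budget* stops when $c_1s+c_2f\ge B$, for costs $c_1,c_2>0$.
- *Sampling to a given precision* stops when the standard error $(1/s+1/f)^{1/2}$ of the log odds is small enough.
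- *Sampling with one optional observation* uses $S_n$, in an arbitrary way, to decide whether to perform one more trial. These rules form $\mathcal D_1$.

Repeated significance tests and group sequential designs are in general not monotone.

### 2.3. The largest error rate and its interpretation

Write $(s,f)\succeq(s',f')$ if $s\ge s'$ and $f\le f'$. An interval $C(y)=(L(y),U(y))$ with $L<U$ has *monotone bounds* if $L$ and $U$ are non-decreasing in this order. This is the usual monotonicity in the count and the sample size [4].

**Proposition 1.** *Let $C$ have monotone bounds, and fix $\theta$. Then*
$$\sup_{\tau\ \mathrm{monotone}}P_\theta(\theta\notin C(Y_\tau))=\sup\{F^+_\theta(a)+F^-_\theta(b)\}.$$
*The right-hand supremum is over $a=(s,f)$ and $b=(s',f')$ with $L(a)\ge\theta\ge U(b)$, $s>s'$ and $f<f'$, where either point may be omitted together with its term. The left-hand side is unchanged if only curtailed designs are allowed.*

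*Proof.* The path $(Y_n)$ visits a point $\succeq(s,f)$ if and only if the $s$th success precedes the $(f+1)$th failure. Hence $F^+_\theta(a)$ is the probability of visiting a point $\succeq a$. Likewise, $F^-_\theta(b)$ is the probability of visiting a point $\preceq b$.

Fix a monotone rule, and call the possible values of $Y_\tau$ exit points. No exit point exceeds another strictly in both coordinates, since both of its predecessors would then lie in $D$. The exit points are therefore totally ordered by $\succeq$. For any set $R$ of exit points it follows that
$$P_\theta(Y_\tau\in R)\le\sup_{a\in R}P_\theta(Y_\tau\succeq a)\le\sup_{a\in R}F^+_\theta(a),\tag{2}$$
and similarly with $\preceq$ and $F_\theta^-$.

Thus the error rate is at most the supremum of $P_\theta(Y_\tau\succeq a)+P_\theta(Y_\tau\preceq b)$ over exit points with $L(a)\ge\theta\ge U(b)$, a term being omitted if there is no such point. Monotonicity of the bounds excludes $b\succeq a$, so $a\succeq b$ and $a\ne b$. If $s=s'$, then $f<f'$, and any exit point $(s,f'')$ with $f''\ge f'$ is entered from $(s-1,f'')$. Hence $P_\theta(Y_\tau\preceq b)\le F_\theta^-(s-1,f')$, and $b$ may be replaced by $(s-1,f')$. If $f=f'$, then $a$ may in the same way be replaced by $(s,f-1)$. This proves the upper bound.

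Conversely, given $a$ and $b$ as in the statement, stop at the $s$th success or the $f'$th failure. The path then stops at a point $\succeq a$ with probability $F^+_\theta(a)$ and at a point $\preceq b$ with probability $F^-_\theta(b)$. These events are disjoint, and $\theta$ is missed on both. If $b$ is omitted take $f'=f+1$, and if $a$ is omitted take $s=s'+1$. ∎

For the interval (1) both terms are at most $\alpha/2$, so it is design-free. In general, the proposition shows that a design can combine the upper tail from one sample size with the lower tail from another. Error probability that is unused at one sample size therefore cannot be moved freely to the other tail. This rules out the four strictly two-sided intervals studied in [23].

**Proposition 2.** *For $\alpha<1/2$, none of the Sterne, Blaker, likelihood ratio and score intervals is design-free.*

*Proof.* For the outcome $(1,0)$ and $\theta<1/2$, each of the four exact tests has $p$-value $\theta$. Hence $\alpha\notin C(1,0)$. For the outcome $(0,f)$, the first three $p$-values are at most $(f+1)(1-\theta)^f$, and the score $p$-value is at most $1/(f\theta)$ by Chebyshev's inequality. Hence $\alpha\notin C(0,f)$ for large $f$. Stop at the first success or the $f$th failure. The error rate at $\theta=\alpha$ is then at least $\alpha+(1-\alpha)^f$. ∎

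## 3. Optimality of the Clopper–Pearson interval

### 3.1. Optimality among all design-free procedures

Let $A_n(\theta)=\{x:\theta\in C(x,n-x)\}$ be the acceptance region at sample size $n$, and put
$$\sigma_n=\sqrt{n\theta(1-\theta)},\qquad w_n=2z\sigma_n,\qquad e_n(\theta)=\#A_n(\theta)-w_n .$$
As in Crow [9] and Pratt [17], the total length $\sum_x|C(x,n-x)|$ equals $\int_0^1\#A_n(\theta)\,d\theta$. It also equals $n+1$ times the expected length averaged over $\theta$. Since $\int_0^1w_n\,d\theta=\pi z\sqrt n/4$, the excess of Section 1 is
$$E_n=\int_0^1e_n(\theta)\,d\theta .$$

Procedures cannot be compared at a single $n$. The procedure that equals Sterne's at one sample size and $(0,1)$ at all others is design-free. It suffices, however, to average over slowly growing sets of sample sizes. By a *sequence of windows* we mean sets $W$ of consecutive integers with $\min W\to\infty$ and $\#W\to\infty$, at arbitrary rates.

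**Theorem 1.** *Along any sequence of windows, every design-free procedure satisfies*
$$\liminf\frac1{\#W}\sum_{n\in W}E_n\ge1,$$
*while for the Clopper–Pearson interval this average tends to $1$. Both statements also hold with $e_n(\theta)$ in place of $E_n$, for every irrational $\theta$.*

The proof is given in Appendix B.1. The idea is as follows. For fixed $n$, the two critical values must be about $w_n$ apart, and rounding $w_n$ up to an integer costs $1/2$ on average. If they are taken from sample sizes $n$ and $n+j$, one lattice is displaced by $j\theta$ relative to the other. The design can choose the $j$ for which rounding is most expensive, and the cost rises to $1$.

Nothing is assumed about the shape of the competing sets. For intervals with monotone bounds, Proposition 1 shows that exactness under curtailed sampling alone gives the same conclusion. Moreover, suppose that a design-free procedure is contained in the Clopper–Pearson interval. Then, for each irrational $\theta$, the two have the same acceptance region for all but a vanishing fraction of the sample sizes in $W$.

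### 3.2. A bounded number of optional observations

Most of the fixed-sample saving is lost after only a few optional observations. The points $j\theta$, $|j|\le k$, divide the circle $\mathbb R/\mathbb Z$ into arcs. Let $g_1(\theta),g_2(\theta),\dots$ be their lengths.

**Theorem 2.** *Over all procedures that are exact under every rule in $\mathcal D_k$,*
$$\inf_C\ \liminf_{N\to\infty}\frac1N\sum_{n=1}^NE_n=c_k:=1-\frac12\int_0^1\sum_ig_i(\theta)^2\,d\theta .$$

The proof is given in Appendix B.2. Direct integration gives $c_0=1/2$, $c_1=3/4$ and $c_2=179/216$. For irrational $\theta$ the longest arc shrinks to zero as $k\to\infty$, so $c_k\to1$. The case $k=0$ is the classical problem solved by Sterne and Crow. Their saving over the Clopper–Pearson interval is $1/2$, and one optional observation reduces the possible saving to $1/4$.

### 3.3. Consistency as more data are collected

A different link between sample sizes was discussed in [23, 24]: a hypothesis that has been rejected should remain rejected by a larger sample with an equally extreme estimate.

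**Definition 3.** A procedure is *consistent* if $x\notin A_n(\theta)$ implies $x'\notin A_{n'}(\theta)$ whenever $n'\ge n$ and either $x'/n'\ge x/n>\theta$ or $x'/n'\le x/n<\theta$.

This requirement has a cost, but it does not by itself make the fiducial interval optimal.

**Proposition 3.** *Over all consistent procedures that are exact for fixed sample sizes, the infimum of $\liminf_NN^{-1}\sum_{n\le N}E_n$ is $3/4$.*

The proof is given in Appendix B.3.

## 4. Optimality in the Poisson model

Let $N_t$ be a Poisson process with rate $\theta$. A monotone rule now has the form $\tau=\inf\{t:t\ge h(N_t)\}$, where $h$ is non-increasing with values in $[0,\infty]$, $h(0)>0$ and $h\not\equiv\infty$. This covers type I, type II and hybrid censoring in life tests with replacement.

An interval $(L_x,U_x)$ for a Poisson mean gives the interval $(L_x/t,U_x/t)$ for the rate when $x$ events are seen by time $t$. In this section all intervals are of this form, with $L_0=0$, $L_x<U_x<\infty$, and both bounds non-decreasing in $x$. Let $G_x$ be the distribution function of the gamma distribution with shape $x$ and unit scale. The Garwood interval is defined by $G_x(L_x)=\alpha/2$ and $G_{x+1}(U_x)=1-\alpha/2$.

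For $x\ge1$, let $u_x<v_x$ solve
$$G_x(v_x)-G_x(u_x)=1-\alpha,\qquad u_x^xe^{-u_x}=v_x^xe^{-v_x}.\tag{3}$$
This is the classical unbiased interval for a gamma variable [21]. Since the logarithm of a gamma variable has a strictly log-concave density, $(u_x,v_x)$ is the unique minimizer of $v/u$ among intervals of probability at least $1-\alpha$. Put $L_0^*=0$, $L^*_x=u_x$ and $U^*_x=v_{x+1}$.

**Theorem 3.**

(a) *Every design-free interval satisfies $G_x(U_{x-1})-G_x(L_x)\ge1-\alpha$ for all $x\ge1$.*

(b) *The Garwood interval is design-free, and no other design-free interval is contained in it for all $x$. The mean length over $x=0,\dots,N$ of any design-free interval is at least that of the Garwood interval minus $KN^{-1/2}$, where $K$ depends only on $\alpha$.*

(c) *The interval $(L_x^*,U^*_x)$ is design-free, and it is the unique shortest design-free interval on the logarithmic scale. Every other design-free interval satisfies*
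$$\liminf_{N\to\infty}\Big[\log\frac{U_0}{U_0^*}+\sum_{x=1}^N\Big(\log\frac{U_x}{L_x}-\log\frac{U_x^*}{L_x^*}\Big)\Big]>0 .$$

The proof is given in Appendix B.4. Part (b) fails for fixed observation times, where the Blaker interval lies inside the Garwood interval. The bounds in (c) are fiducial bounds with unequal tails. They are continuous in $\alpha$, and the interval is strictly nested in the sense of [23].

## 5. Some results for several samples

Consider $d$ independent Bernoulli sequences with success probabilities $p=(p_1,\dots,p_d)$. They are sampled one observation at a time, in an order that is independent of the results. A monotone rule stops when the vector of all $2d$ counts first enters a set that is closed under increasing any count. We assume that this happens almost surely. Let $y_i$ be the final outcome in sample $i$, with size $n_i$ and proportion $\hat p_i$, and let $t=\sum_i n_i$.

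Let $\psi$ be twice continuously differentiable on $(0,1)^d$ with non-vanishing gradient. For planned sampling fractions $\rho_i>0$, put $\sigma_\psi^2(p)=\sum_i(\partial_i\psi)^2p_i(1-p_i)/\rho_i$.

**Proposition 4.**

(a) *Under any monotone rule, $(y_1,\dots,y_d)$ can be coupled with independent uniform variables $V_i$ so that $1-F^-_{p_i}(y_i)\le V_i\le F^+_{p_i}(y_i)$ for all $i$.*

(b) *Let $\mathcal K\subset(0,1)^d$ be compact. For each planned size $n$ there is an interval for $\psi(p)$ that is exact for all $p$ under all monotone rules, and that lies within*
$$\psi(\hat p)\pm\big(z\sigma_\psi(\hat p)t^{-1/2}+O(n^{-1})\big)$$
*uniformly over outcomes with $\hat p\in\mathcal K$, $n/2\le t\le2n$ and $|n_i-\rho_it|\le\sqrt n$.*

The proof is given in Appendix B.5. Although stopping makes the samples dependent, part (a) shows that their one-sided fiducial $p$-values may be combined as if they were independent. Part (b) shows that exactness under monotone stopping costs no more than a term of the order of a continuity correction.

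## 6. Conclusion

The extra length of the Clopper–Pearson interval consists of two equal parts. One is the cost of discreteness at a fixed sample size. The other is the cost of remaining exact under monotone stopping, and no non-randomized procedure with that property can avoid it. This supports the recommendation of Thulin and Zwanzig by an argument that does not presuppose equal tails. When the sample size is known to have been fixed in advance, the shorter intervals remain valid.

The binomial optimality results are asymptotic, whereas Proposition 1 and the admissibility of the Garwood interval involve no approximation. For several samples we have not determined the best constant in Proposition 4(b). We also do not know whether Fisher's exact test keeps its level under all monotone rules when the treatments are allocated independently at random.

## Appendix A: Binomial estimates

We write $\{u\}$ for the fractional part of $u$, and $K$ for constants that may change between occurrences. Put $p_n(x)=P_\theta(S_n=x)$, $\lambda_n=\phi(z)/\sigma_n$ and $\kappa=(1-2\theta)(z^2-1)/6$.

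### A.1. Standard facts

Let $b=n\theta+z\sigma_n+O(1)$ and $a=n\theta-z\sigma_n+O(1)$ be integers. The continuity-corrected Edgeworth expansion [11] gives
$$\begin{aligned}P_\theta(S_n\ge b)&=\alpha/2-\lambda_n(b-\tfrac12-n\theta-z\sigma_n-\kappa)+O(n^{-1}),\\ P_\theta(S_n<a)&=\alpha/2-\lambda_n(n\theta-a+\tfrac12-z\sigma_n+\kappa)+O(n^{-1}).\end{aligned}\tag{4}$$
The local limit theorem gives $p_n(x)=\sigma_n^{-1}\phi((x-n\theta)/\sigma_n)+O(n^{-1})$. Both hold uniformly for $\theta$ in compact subsets of $(0,1)$.

We use two facts on uniform distribution modulo 1; see [16].

**U1.** If $x_{n+1}-x_n$ tends to an irrational $\theta$, then $(x_n)$ is uniformly distributed along any sequence of windows. Indeed, on blocks of fixed length it is within $o(1)$ of a translate of $(n\theta)$. If both endpoints of a sequence of intervals have this property, the number of integers in the interval minus its length therefore averages to $o(1)$.

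**U2.** The sequence $(w_n)_{n\le N}$ is uniformly distributed as $N\to\infty$, by Fejér's theorem.

**Lemma 1.** *There is a constant $K_0$, depending only on $\alpha$, such that the following hold for all $n\ge1$ and $\theta$.*

(a) *Each of the events $S_n\ge n\theta+z\sigma_n+K_0$ and $S_n\le n\theta-z\sigma_n-K_0$ has probability at most $\alpha/2$.*

(b) *Any set of values of $S_n$ with probability at least $1-\alpha$ has at least $w_n-K_0$ elements.*

*Proof.* By the Berry–Esseen theorem, the distribution function of $S_n$ is within $1/\sigma_n$ of the normal one. This gives (a) with $K_0=1/\phi(z+1)$ when $\sigma_n\ge1/\phi(z+1)$. For smaller $\sigma_n$, use Chebyshev's inequality and enlarge $K_0$.

By unimodality, a set with $r$ elements has probability at most $2\Phi(r/(2\sigma_n))-1+2/\sigma_n$. If $r<w_n$, this is at most $1-\alpha-(\phi(z)(w_n-r)-2)/\sigma_n$, which gives (b). ∎

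Thus $e_n(\theta)\ge-K_0$ for every exact procedure. By Fatou's lemma, it suffices to prove our lower bounds for each irrational $\theta$. For the Clopper–Pearson interval we also have $e_n(\theta)\le2K_0+1$, so dominated convergence applies.

### A.2. An auxiliary lemma

The next lemma splits the excess into an upper and a lower part, and bounds the sum of two parts taken from different sample sizes.

**Lemma 2.** *Fix $\theta$ and $k$, and let $C$ be exact under every rule in $\mathcal D_k$. Then $e_n\ge-o(1)$, and we can write $e_n=e_n^++e_n^-$ so that for all $\eta,\varepsilon>0$, all large $n$ and all $|j|\le k$,*
$$e_n^++e^-_{n+j}\ge\{j\theta-w_n+\eta\}-2\eta-K(e_{n+j}+1)n^{-1/2},\tag{5}$$
$$|e_n^-|\le\varepsilon\sqrt n+K_\varepsilon(e_n+1).\tag{6}$$

*Proof.* Let $I_n=\{x:p_n(x)\ge\lambda_n\}$. This is an interval with endpoints $n\theta\pm z\sigma_n+O(1)$. By (4), its probability is $1-\alpha+\lambda_n(\#I_n-w_n)+O(n^{-1})$. Since $A_n$ has probability at least $1-\alpha$,
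$$\sum_{x\in A_n\triangle I_n}\Big|\frac{p_n(x)}{\lambda_n}-1\Big|=\frac{P_\theta(S_n\in I_n)-P_\theta(S_n\in A_n)}{\lambda_n}-\#I_n+\#A_n\le e_n+O(n^{-1/2}).$$
In particular $e_n\ge-o(1)$. The terms of the sum are bounded away from zero, except for at most $\varepsilon\sqrt n/2$ values of $x$ near the ends of $I_n$. Consequently
$$\#(A_n\triangle I_n)\le\varepsilon\sqrt n/2+K_\varepsilon(e_n+1),\tag{7}$$
$$\#\{x\notin A_n:|x-n\theta|\le z\sigma_n/2\}\le K(e_n+1).\tag{8}$$

For an integer $c$, define
$$\begin{aligned}e_n^+(c)&=\#(A_n\cap[c,\infty))+c-\tfrac12-n\theta-z\sigma_n,\\ e_n^-(c)&=\#(A_n\cap(-\infty,c))-c+\tfrac12+n\theta-z\sigma_n .\end{aligned}$$
Their sum is $e_n$. Let $e_n^\pm$ be their averages over $J_n=\{c\in\mathbb Z:|c-n\theta|\le z\sigma_n/4\}$. For $c\in J_n$ we have $|e_n^-(c)|\le\#(A_n\triangle I_n)+O(1)$, so (7) gives (6).

Now let $m=n+j$, $c\in J_n$ and $c'=c+\min(j,0)$. Consider the rule in $\mathcal D_k$ given by
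$$D=\begin{cases}\{|y|\ge n,\ s\ge c\}\cup\{|y|\ge m\},&j\ge0,\\ \{|y|\ge m,\ f>n-c\}\cup\{|y|\ge n\},&j<0.\end{cases}$$
In both cases the events $\{S_n\ge c\}$ and $\{S_m<c'\}$ are disjoint, with $\tau=n$ on the first and $\tau=m$ on the second. Exactness therefore gives
$$P_\theta(S_n\ge c,\ S_n\notin A_n)+P_\theta(S_m<c',\ S_m\notin A_m)\le\alpha.\tag{9}$$

The quantity $P_\theta(S_n\ge c,S_n\notin A)+\lambda_n\#(A\cap[c,\infty))$ is minimized by $A=I_n$. By (4), the first term of (9) is thus at least
$$\alpha/2-\lambda_n(e_n^+(c)-\kappa)-O(n^{-1}).$$
The same argument with the set $\{p_m\ge\lambda_n\}$ shows that the second term is at least
$$\alpha/2-\lambda_n(e_m^-(c')+\kappa)-O(n^{-1}).$$
Hence $e_n^+(c)+e_m^-(c')\ge-O(n^{-1/2})$, uniformly in $c$.

For large $n$, the number $e_n^+(c)+e^-_m(c')+z(\sigma_m-\sigma_n)+\eta$ is therefore non-negative. By the definitions, it is congruent to $j\theta-w_n+\eta$ modulo 1. Since $\sigma_m-\sigma_n\to0$,
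$$e_n^+(c)+e_m^-(c')\ge\{j\theta-w_n+\eta\}-2\eta .$$

Average this over $c\in J_n$. The values of $c'$ then form a set that differs from $J_m$ in $O(1)$ points. On both sets $e_m^-(\cdot)$ changes only at points outside $A_m$, so by (8) it varies by at most $K(e_m+1)$. Its two averages thus differ by at most $K(e_m+1)n^{-1/2}$, which proves (5). ∎

## Appendix B: Proofs

### B.1. Proof of Theorem 1

Let $\theta$ be irrational and $0<\eta<1/10$. Choose $k$ so that every arc of length $2\eta$ contains a point $j\theta$ and a point $-j'\theta$ with $1\le j,j'\le k$. Given a large integer $n_0$, choose such $j$ and $j'$ for which
$$\{j\theta-w_{n_0}+\eta\}\quad\text{and}\quad\{-j'\theta-w_{n_0}+\eta\}$$
both lie in $[1-3\eta,1-\eta]$. Let $B$ be the block of $j+j'$ consecutive integers starting at $n_0$. Since $w_n$ varies by $o(1)$ on $B$, both fractional parts remain at least $1-4\eta$ when $n_0$ is replaced by any $n\in B$.

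Map $n$ to $n+j$ on the first $j'$ elements of $B$, and to $n-j'$ on the remaining $j$ elements. This is a permutation of $B$. Summing (5) along it gives
$$\sum_{n\in B}e_n\ge(1-6\eta)\#B-Kn_0^{-1/2}\sum_{n\in B}(e_n+1).$$
A window can be tiled by such blocks, apart from fewer than $2k$ sample sizes, at which $e_n\ge-K_0$. The average of $e_n$ over the window is therefore at least $1-6\eta-o(1)$. Letting $\eta\to0$ proves the lower bound.

For the Clopper–Pearson interval, (4) shows that $A_n$ consists of the integers between two points of the form $n\theta+\kappa\pm(z\sigma_n+\frac12)+o(1)$. By U1, the average of $e_n$ tends to $1$. The statements for $E_n$ follow by integration, as noted after Lemma 1. ∎

### B.2. Proof of Theorem 2

Put $M(u)=\max_{|j|\le k}\{j\theta-u\}$. On an arc of length $g_i$, this function decreases linearly from $1$ to $1-g_i$. Hence $\int_0^1M=1-\frac12\sum_ig_i^2$.

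*Lower bound.* Fix $\theta$ and a small $\eta>0$. Let $N$ run through a subsequence that attains the lower limit of $N^{-1}\sum_{n\le N}e_n$. We may assume that this limit is finite, so that $\sum_{n\le N}|e_n|=O(N)$.

The function $M$ is continuous outside a finite set, on whose complement the maximizing $j$ can be chosen locally constant. There are therefore Lipschitz functions $\omega_j\ge0$ of period 1 with $\sum_{|j|\le k}\omega_j=1$ and
$$\int_0^1\sum_j\omega_j(u)\{j\theta-u\}\,du\ge\int_0^1M-\eta .$$
Let $\chi$ be Lipschitz with compact support in $(0,1)$, $0\le\chi\le1$ and $\int\chi\ge1-\eta$. Multiply (5) by $q_{n,j}=\chi(n/N)\,\omega_j(w_n-\eta)$ and sum over $n$ and $j$. By U2, the right-hand side becomes at least $N(\int M-4\eta)-o(N)$. The left-hand side becomes
$$\sum_n\chi(n/N)e_n+\sum_me_m^-\sum_j(q_{m-j,j}-q_{m,j}).$$

The inner sum is $O(N^{-1/2})$, and it vanishes unless $m\le N$ and $m$ is of order $N$. By (6), the second term is $O(\varepsilon N)+O(K_\varepsilon\sqrt N)$ for every $\varepsilon>0$, and hence $o(N)$. Since $e_n\ge-o(1)$, the first term is at most $\sum_{n\le N}e_n+o(N)$. The lower limit is thus at least $\int M-4\eta$. Let $\eta\to0$ and integrate over $\theta$.

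*Upper bound.* For $\theta\notin[\eta,1-\eta]$, use the Clopper–Pearson acceptance regions. For other $\theta$, put
$$M_\eta(u)=2\eta+\sup_{v\in\mathbb R}\big(M(v+\eta)-|u-v|/\eta\big),\qquad H_n=w_n+M_\eta(w_n).$$
The function $M_\eta$ is periodic, bounded and Lipschitz. It satisfies $M_\eta(u)\ge2\eta+M(u+\eta)$, and $\int M_\eta\to\int M$ as $\eta\to0$. Let $a_n=\lceil n\theta-H_n/2\rceil$ and $b_n=\lceil n\theta+H_n/2\rceil$. Take $A_n=\{a_n,\dots,b_n-1\}$ for $n\ge n_0$, and accept every outcome for $n<n_0$.

For $m=n+j$ with $|j|\le k$ we have $H_m=H_n+o(1)$. Hence, for large $n$,
$$\tfrac12(H_n+H_m)-j\theta\ge w_n+\eta+\{j\theta-w_n-\eta\}-j\theta=\lceil w_n+\eta-j\theta\rceil .$$
Since $\lceil x\rceil-\lceil x'\rceil\ge\lfloor x-x'\rfloor$, it follows that $b_n-a_m+j\theta\ge w_n+\eta$. By (4),
$$P_\theta(S_n\ge b_n)+P_\theta(S_m<a_m)\le\alpha-\eta\lambda_n+O(n^{-1})\le\alpha\tag{10}$$
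for $n,m\ge n_0$, where $n_0$ can be chosen uniformly in $\theta\in[\eta,1-\eta]$.

Apply (2) to the exit points above the acceptance regions, and its counterpart for $F^-_\theta$ to those below. By (10), the procedure is exact under every rule in $\mathcal D_k$. By U1 and U2, the average of $e_n$ tends to $\int M_\eta$ for irrational $\theta\in[\eta,1-\eta]$. Integrate over $\theta$ by dominated convergence and let $\eta\to0$. ∎

### B.3. Proof of Proposition 3

*Lower bound.* Let $\theta$ be irrational. By consistency, $A_n$ consists of the integers of $[0,n]$ in an interval $(n\theta-l_n,n\theta+r_n)$, where $l_n/n$ and $r_n/n$ are positive and non-increasing. We may assume that both tend to zero, since otherwise $e_n\to\infty$. Put $H_n=l_n+r_n$, so that $|\#A_n-H_n|\le1$ for large $n$.

Choose a subsequence of $N$ as in B.2 and fix a small $\eta>0$. We have $nH_n/2\le\sum_{m\le n}H_m=O(N^{3/2})$, so $H_n=O(\sqrt N)$ on $[\eta N,N]$. There $l_n$ and $r_n$ increase by at most $O(N^{-1/2})$ per step, so their total variation is $O(\sqrt N)$.

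Divide $[\eta N,N]$ into blocks of a fixed length, long enough for $(n\theta)$ to have discrepancy at most $\eta$ on each. Call a block *good* if $l_n$ and $r_n$ vary by at most $\eta$ on it. All but $O(\sqrt N)$ blocks are good.

Let $m$ lie in a good block, and let $K$ now denote absolute constants. The average of $\#A_n$ over the block is at least $H_m-K\eta$. For some $n$ in the block, $n\theta-l_n$ lies at most $K\eta$ above an integer, and then $\#A_n\le\lfloor H_m+K\eta\rfloor$. Since $\#A_n\ge w_m-\eta$ by Lemma 2,
$$H_m\ge\lceil w_m-\eta\rceil-K\eta.\tag{11}$$

For an integer $i$ between $w_{\lceil\eta N\rceil}$ and $w_N$, the range $\{m:i+2\eta\le w_m\le i+3\eta\}$ has length of order $\sqrt N$. All but $O(1)$ of these ranges therefore contain a good block. Take $m$ in such a block, and let $w_n=i-1+u$ with $0\le u<1$. Then
$$H_n\ge\frac nmH_m\ge\Big(\frac{w_n}{w_m}\Big)^2(i+1-K\eta)\ge w_n+u-K\eta .$$
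If $n$ is itself in a good block and $u>\eta$, then (11) also gives $H_n\ge w_n+1-u-K\eta$. For the remaining $n$ we use $e_n\ge-K_0$. By U2, the lower limit is at least $\int_0^1\max(u,1-u)\,du-O(\eta)=3/4-O(\eta)$.

*Upper bound.* Accept the integers in $[n\theta-H_n/2,n\theta+H_n/2)$. For $\theta\notin[\eta,1-\eta]$ take $H_n=w_n+2K_0$, which is exact by Lemma 1. For other $\theta$, accept every outcome when $n<n_0$, and for $n\ge n_0$ take
$$H_n=\sup_{v\ge w_n}(w_n/v)^2\lceil v+\eta\rceil=w_n+\eta+\max(u,1-u)+o(1),\qquad u=\{w_n+\eta\}.$$
In both cases $H_n/n$ is non-increasing, so the procedure is consistent. In the second case $\#A_n\ge\lfloor H_n\rfloor\ge w_n+\eta$, so it is exact by (4) if $n_0$ is large. By U1 and U2, the average of $e_n$ tends to $3/4+\eta$ for irrational $\theta\in[\eta,1-\eta]$. Integrate and let $\eta\to0$. ∎

### B.4. Proof of Theorem 3

We first bound the error rate under a monotone rule, using time in place of the number of failures in the proof of Proposition 1. An exit point $(x,t)$ satisfies $h(x)\le t\le h(x-1)$, where $h(-1)=\infty$, so the exit points are totally ordered. The probability of stopping at a point $\succeq(x,t)$ is at most $G_x(\theta t)$. That of stopping at a point $\preceq(y,t')$ is at most $1-G_{y+1}(\theta t')$.

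Exit points with $\theta t\le L_x$ and $\theta t'\ge U_y$ have $y\le x$. If $y=x$, then $t<t'$, and a stop at $(x,t'')$ with $t''\ge t'$ takes place at the $x$th event. In that case $y$ can be replaced by $x-1$. The error rate is therefore at most
$$\sup_{y<x}\{G_x(L_x)+1-G_{y+1}(U_y)\}.\tag{12}$$

(a) Take $\theta=1$, and stop at the $x$th event or at time $T=\max(L_x,U_{x-1})$. The rate is missed if the $x$th event occurs before $L_x$ or after $T$. Hence $G_x(T)-G_x(L_x)\ge1-\alpha$. This forces $T=U_{x-1}$ and proves (a).

(b) For the Garwood interval (12) equals $\alpha$, and (a) holds with equality for every $x$. It is thus design-free, and any other interval contained in it violates (a).

Let $\lambda=\phi(z)/\sqrt x$ and $J=\{G_x'\ge\lambda\}$. Any interval $I$ of $G_x$-probability at least $1-\alpha$ satisfies
$$\lambda|I|-(1-\alpha)\ge\int_I(\lambda-G_x')\ge\int_J(\lambda-G_x').$$
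Both $J$ and the equal-tailed interval $I_0$ for $G_x$ have endpoints $x\pm z\sqrt x+O(1)$. Between corresponding endpoints, $G_x'=\lambda(1+O(x^{-1/2}))$. Hence $|I|\ge|I_0|-O(x^{-1/2})$.

Apply this to $I=(L_x,U_{x-1})$ in the identity
$$\sum_{x=0}^N(U_x-L_x)=\sum_{x=1}^N(U_{x-1}-L_x)+U_N .$$
By (a), $U_N\ge N-O(\sqrt N)$, whereas the Garwood upper bound is $N+O(\sqrt N)$. The total saving is therefore at most $O(\sqrt N)$.

(c) Since $G_{x+1}(t)=G_x(t)-t^xe^{-t}/x!$, equation (3) shows that $(u_x,v_x)$ also has probability $1-\alpha$ under $G_{x+1}$. The differences $u_{x+1}-u_x$ and $v_{x+1}-v_x$ therefore have the same sign. By (3), the logarithmic mean $(v_x-u_x)/\log(v_x/u_x)$ equals $x$, so both differences are positive. The bounds are thus increasing in $x$.

Put $\gamma_x=G_x(u_x)$. The terms of (12) are $\gamma_x+\alpha-\gamma_{y+1}$, so the interval is design-free if $\gamma_x$ is decreasing. To prove this, let $X$ have distribution $G_x$. The variable $Z=\log(X/x)$ has density proportional to $e^{-xr(w)}$, where $r(w)=e^w-1-w$. The interval (3) corresponds to $R=r(Z)$ lying below its $1-\alpha$ quantile.

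Given $R=\rho$, the variable $Z$ takes one of two values $w_-<0<w_+$, and $w_+<|w_-|$. The conditional probability $q(\rho)$ of $w_-$ does not depend on $x$, and has odds $(e^{w_+}-1)/(1-e^{w_-})$. The derivative of the log odds with respect to $\rho$ is
$$\frac1{4\sinh^2(w_+/2)}-\frac1{4\sinh^2(w_-/2)}>0 .$$
Thus $q$ is increasing. With $Q_x$ the quantile function of $R$, we have $\gamma_x=\int_{1-\alpha}^1q(Q_x(u))\,du$. The laws of $R$ form an exponential family with natural parameter $-x$, so $Q_x$ is decreasing in $x$. Hence so is $\gamma_x$.

Finally, the expression in (c) equals
$$\sum_{x=1}^N\Big(\log\frac{U_{x-1}}{L_x}-\log\frac{v_x}{u_x}\Big)+\log\frac{U_N}{v_{N+1}} .$$
By (a), every term of the sum is non-negative, and all vanish only for $(L_x^*,U_x^*)$. The last term has lower limit at least zero, since $U_N\ge N-O(\sqrt N)$ and $v_{N+1}/N\to1$. ∎

### B.5. Proof of Proposition 4

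(a) Condition on the order of sampling, and let $\mathbf Y_t$ be the vector of counts after $t$ observations. The counts never decrease, so for $\mathbf y$ in the stopping set $D$ and $t\ge1$,
$$P(\tau=t,\ \mathbf Y_t=\mathbf y)=P(\mathbf Y_{t-1}\notin D,\ \mathbf Y_t=\mathbf y).$$
The law of the final outcome therefore depends only on the laws of the pairs $(\mathbf Y_{t-1},\mathbf Y_t)$.

In each sample, replace $S_n$ by $S_n^*=\max\{s:P(S_n\ge s)\ge V\}$, using one uniform variable $V$ per sample, independently between samples. Then $S^*_n$ has the law of $S_n$. The increments of $S^*$ are 0 or 1, because
$$P(S_n\ge s)\le P(S_{n+1}\ge s)\le P(S_n\ge s-1).$$
For any process with such increments, the probability of a step from $s$ to $s+1$ is $P(S_{n+1}>s)-P(S_n>s)$. Consecutive pairs thus have the same law for $S^*$ as for $S$, and the replacement leaves the law of the final outcome unchanged. The claimed inequalities hold for $S^*_n$ at every $n$ by construction.

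(b) Let $\nu(p)$ be the unit vector with entries $\partial_i\psi\,\sqrt{p_i(1-p_i)/\rho_i}/\sigma_\psi(p)$. Put $\varepsilon=An^{-1/2}$, with $A\ge1$ to be chosen. For a standard normal vector $Z$, define $c$ by $P(|Z_1|+\varepsilon|Z|^2\le c)=1-\alpha$. Then $c=z+O(\varepsilon)$.

Call $p$ *accepted* if there is a vector $\zeta$ with
$$1-F^-_{p_i}(y_i)\le\Phi(\zeta_i)\le F^+_{p_i}(y_i)\ \text{ for all } i,\qquad|\nu(p)\cdot\zeta|+\varepsilon|\zeta|^2\le c .$$
The interval is the convex hull of the values of $\psi$ at accepted points. Taking $\zeta_i=\Phi^{-1}(V_i)$ in (a) shows that it is exact.

For its length we use the inequality of Zubkov and Serov [25]. If $S$ is binomial$(m,\theta)$, then
$$\Phi(r(x))\le P(S\le x)\le\Phi(r(x+1)),\qquad1\le x\le m-2,$$
where $r(x)=\operatorname{sign}(x-m\theta)\sqrt{2m\,\mathrm{KL}(x/m,\theta)}$ and KL is the Bernoulli Kullback–Leibler divergence. For an accepted $p$ and large $n$, it follows that $-\zeta_i=r(x_i')$ for some real $x'_i$ within 1 of the observed count.

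Since $|\zeta|^2\le c/\varepsilon=O(\sqrt n)$, Pinsker's inequality gives $p-\hat p=O(n^{-1/4})$. Taylor expansion then yields
$$p_i-\hat p_i=\zeta_i\sqrt{p_i(1-p_i)/n_i}+O\big((1+|\zeta|^2)/n\big),$$
and consequently
$$|\psi(p)-\psi(\hat p)|\le\frac{\sigma_\psi(\hat p)}{\sqrt t}\,(c-\varepsilon|\zeta|^2)+K\,\frac{1+|\zeta|^2}n .$$
For large $n$, the constant $K$ does not depend on $A$. Choosing $A$ large makes the coefficient of $|\zeta|^2$ negative, which proves the claim. ∎

## References

1. Armitage, P. (1958). Numerical studies in the sequential estimation of a binomial parameter. *Biometrika* **45** 1–15.
2. Berger, J.O. and Wolpert, R.L. (1988). *The Likelihood Principle*, 2nd ed. Hayward, CA: IMS.
3. Blaker, H. (2000). Confidence curves and improved exact confidence intervals for discrete distributions. *Canad. J. Statist.* **28** 783–798.
4. Blyth, C.R. and Still, H.A. (1983). Binomial confidence intervals. *J. Amer. Statist. Assoc.* **78** 108–116.
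5. Bolshev, L.N. (1965). On the construction of confidence limits. *Theory Probab. Appl.* **10** 173–177.
6. Brown, L.D., Cai, T.T. and DasGupta, A. (2001). Interval estimation for a binomial proportion. *Statist. Sci.* **16** 101–133.
7. Casella, G. (1986). Refining binomial confidence intervals. *Canad. J. Statist.* **14** 113–129.
8. Clopper, C.J. and Pearson, E.S. (1934). The use of confidence or fiducial limits illustrated in the case of the binomial. *Biometrika* **26** 404–413.
9. Crow, E.L. (1956). Confidence intervals for a proportion. *Biometrika* **43** 423–435.
10. Epstein, B. (1960). Estimation from life test data. *Technometrics* **2** 447–454.
11. Esseen, C.-G. (1945). Fourier analysis of distribution functions. *Acta Math.* **77** 1–125.
12. Fairbanks, K., Madsen, R. and Dykstra, R. (1982). A confidence interval for an exponential parameter from a hybrid life test. *J. Amer. Statist. Assoc.* **77** 137–140.
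13. Fay, M.P. and Hunsberger, S.A. (2021). Practical valid inferences for the two-sample binomial problem. *Stat. Surv.* **15** 72–110.
14. Garwood, F. (1936). Fiducial limits for the Poisson distribution. *Biometrika* **28** 437–442.
15. Girshick, M.A., Mosteller, F. and Savage, L.J. (1946). Unbiased estimates for certain binomial sampling problems with applications. *Ann. Math. Statist.* **17** 13–23.
16. Kuipers, L. and Niederreiter, H. (1974). *Uniform Distribution of Sequences*. New York: Wiley.
17. Pratt, J.W. (1961). Length of confidence intervals. *J. Amer. Statist. Assoc.* **56** 549–567.
18. Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* **41** 1397–1409.
19. Schilling, M.F. and Doi, J.A. (2014). A coverage probability approach to finding an optimal binomial confidence procedure. *Amer. Statist.* **68** 133–145.
20. Sterne, T.E. (1954). Some remarks on confidence or fiducial limits. *Biometrika* **41** 275–278.
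21. Tate, R.F. and Klett, G.W. (1959). Optimal confidence intervals for the variance of a normal distribution. *J. Amer. Statist. Assoc.* **54** 674–682.
22. Thulin, M. (2014). The cost of using exact confidence intervals for a binomial proportion. *Electron. J. Stat.* **8** 817–840.
23. Thulin, M. and Zwanzig, S. (2017). Exact confidence intervals and hypothesis tests for parameters of discrete distributions. *Bernoulli* **23** 479–502.
24. Vos, P.W. and Hudson, S. (2008). Problems with binomial two-sided tests and the associated confidence intervals. *Aust. N. Z. J. Stat.* **50** 81–89.
25. Zubkov, A.M. and Serov, A.A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. *Theory Probab. Appl.* **57** 539–544.
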